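\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Sharp Weak Type Estimates for General Rare Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25}
\keywords{maximal functions, differentiation basis}

\begin{abstract}
Let $\B$ be any translation invariant collection of axis-parallel boxes in $\R^n$, $n\ge2$. We show that a combinatorial condition on the side lengths of its members is necessary and sufficient for the estimate
$$|\{x\in\R^n: M_\B f(x)>\alpha\}|\le C\int_{\R^n}\frac{|f|}{\alpha}\left(1+\log^+\frac{|f|}{\alpha}\right)^{n-1}$$
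to be sharp. Whenever the condition fails, the exponent $n-1$ can be replaced by a smaller one. We also construct a basis in $\R^3$ whose sharp exponent is the irrational number $\log_36$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which rare bases behave as badly near $L^1$ as the basis of all boxes. By a \emph{box} we mean a rectangular parallelepiped in $\R^n$ with sides parallel to the axes, and by a \emph{basis} a nonempty translation invariant collection $\B$ of open boxes. Its maximal operator is
$$M_\B f(x)=\sup_{x\in R\in\B}\frac1{|R|}\int_R|f|.$$
Given a nondecreasing $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, we say that $M_\B$ is of \emph{weak type $\phi$} if, for some $C$ and all $f$ and $\alpha>0$,
\begin{equation}\label{weak}
|\{x\in\R^n:M_\B f(x)>\alpha\}|\le C\int_{\R^n}\phi\left(\frac{|f|}{\alpha}\right).
\end{equation}
Put $\phi_p(t)=t(1+\log^+t)^p$. We call $p$ the \emph{sharp exponent} of $\B$ if $M_\B$ is of weak type $\phi_p$ and every $\phi$ for which \eqref{weak} holds satisfies $\liminf_{t\to\infty}\phi(t)/\phi_p(t)>0$.

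The strong maximal operator $M$, associated to all boxes, is of weak type $\phi_{n-1}$ \cite{guzman,jmz}, and hence so is every $M_\B$. In the plane, Stokolos \cite{stokolos} proved that either this cannot be improved or $M_\B$ is of weak type $(1,1)$. In $\R^3$, Dmitrishin, Hagelstein, and Stokolos \cite{dhs}, building on work of Soria \cite{soria}, obtained the following.

\begin{prop}\label{p1}
Let $\emptyset\ne S\subset\mathbb N$, and let $\B$ consist of the boxes with side lengths $s,2^N/s,t$, where $s,t>0$ and $N\in S$. The sharp exponent of $\B$ is $1$ if $S$ is finite and $2$ if $S$ is infinite.
\end{prop}

Hagelstein, Oniani, and Stokolos \cite{hos} later found a general sufficient condition for the exponent $n-1$ to be sharp. Upper estimates have advanced more recently. Martikainen \cite{mart}, following an approach proposed by Rey \cite{rey}, proved weak type $\phi_{n-2}$ when one side is a nondecreasing function of the others. Sun, Chen, Fan, and Zhao \cite{scfz} found the sharp exponent, always an integer, of every basis with monomial side lengths; see also \cite{cfsz}. Hagelstein and Stokolos \cite{hs} had conjectured that every basis has an integer sharp exponent. Martikainen disproved this with a basis whose optimal class is $L\log L\log\log L$. That basis is of weak type $\phi_p$ exactly when $p>1$, so its critical power is still an integer.

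Our purpose is to answer two questions recorded by D'Aniello and Moonens \cite{dm}, which to our knowledge have remained open.

\begin{question}\label{q1}
For which bases in $\R^n$, $n\ge3$, is the exponent $n-1$ sharp?
\end{question}

\begin{question}\label{q2}
If a basis has a sharp exponent, must it be an integer?
\end{question}

The \emph{spectrum} of $\B$ is the set $A\subset\Z^n$ of vectors $(\lceil\log_2r_1\rceil,\dots,\lceil\log_2r_n\rceil)$, where $r_1,\dots,r_n$ are the side lengths of a member of $\B$. A \emph{compression of order $N$} is a map
$$\kappa(a)=(\kappa_1(a_1),\dots,\kappa_n(a_n)),\qquad \kappa_i:\Z\to\{0,\dots,N\}\ \text{nondecreasing}.$$
Let
$$\Delta_k=\{m\in\Z^n: m_i\ge0,\ m_1+\dots+m_n=k\}.$$
We say that $\B$ is \emph{complete} if for every $k$ there is a compression $\kappa$ with $\Delta_k\subset\kappa(A)$.

\begin{thm}\label{t1}
Let $\B$ be a basis in $\R^n$, $n\ge2$.

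If $\B$ is complete, then its sharp exponent is $n-1$.

If $\B$ is not complete, then there is an $\varepsilon>0$ such that
$$|\{x\in\R^n: M_\B f(x)>\alpha\}|\le C\int_{\R^n}\frac{|f|}{\alpha}\left(1+\log^+\frac{|f|}{\alpha}\right)^{n-1-\varepsilon}.$$
\end{thm}

Completeness is a form of the condition in \cite{hos}, and the first assertion is in substance proved there. What is new is the converse, with its gain of a power. In particular, any weak type estimate with $\phi=o(\phi_{n-1})$ implies one with a smaller exponent. The next theorem answers Question \ref{q2} and shows that $\varepsilon$ must be allowed to depend on the basis.

\begin{thm}\label{t2}
\textup{(a)} There is a basis in $\R^3$, containing boxes of arbitrarily small diameter, whose sharp exponent is $\log_36=1.63\ldots$.

\textup{(b)} For every $p\in[0,2)$ there is a basis in $\R^3$ whose maximal operator is not of weak type $\phi_p$, but is of weak type $\phi_q$ for some $q<2$.
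\end{thm}

Both theorems rest on upper estimates valid for every basis. Order $\Z^n$ coordinatewise, and recall that an \emph{antichain} is a set of pairwise incomparable points. Let $w(N)$ be the largest size of an antichain in $\kappa(A)$, over all compressions $\kappa$ of order $\lfloor N\rfloor$. This is a nondecreasing function of $N\ge0$.

\begin{thm}\label{t3}
Let $\B$ be a basis in $\R^n$.

\textup{(a)} For all $f$ and $\alpha>0$,
$$|\{x\in\R^n: M_\B f(x)>\alpha\}|\le C_n\int_{\R^n}\frac{|f|}{\alpha}\,w\left(\log_2\left(1+\frac{4^n|f|}{\alpha}\right)\right).$$

\textup{(b)} If $p>0$ and $\liminf_{N\to\infty}w(N)/N^p=0$, then $M_\B$ is of weak type $\phi_q$ for some $q\in(0,p)$.
\end{thm}

For bases with one free side, such as those of Proposition \ref{p1}, we obtain a full classification.

\begin{cor}\label{c1}
Let $\B'$ be a basis in $\R^2$ with spectrum $A'$, and let $\B$ consist of all $R\times I$ with $R\in\B'$ and $I$ a bounded open interval. The sharp exponent of $\B$ is $0$ if $A'$ is finite, $2$ if for every $k$ some compression of $A'$ contains $\{0,\dots,k\}^2$, and $1$ in all other cases.
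\end{cor}

We remark that Theorem \ref{t3}(a) also recovers Martikainen's weak type $\phi_{n-2}$ estimate. Indeed, if the last side is a nondecreasing function of the others, then two points of $\kappa(A)$ are comparable whenever their first $n-1$ coordinates differ by a multiple of $(1,\dots,1)$, so $w(N)=O(N^{n-2})$. The expanded version of \cite{mart} contains a counting principle and further general criteria. We have seen only part of that version, and we claim no priority for Theorem \ref{t3}(a) or Corollary \ref{c1} where they overlap with it. We do not find the optimal estimate for every incomplete basis, nor the set of all sharp exponents.

\section{Crystals and Lower Estimates}

Below, $A$ is the spectrum of $\B$ and $\av fR$ is the mean of $f$ over $R$. A \emph{dyadic box of shape $a\in\Z^n$} is a product of half-open dyadic intervals of lengths $2^{a_1},\dots,2^{a_n}$. If $U$ is a union of boxes, each having at least the fraction $\gamma$ of its volume in a set $W$, then the $L^2$ boundedness of $M$ gives
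\begin{equation}\label{halo}
|U|\le C_n\gamma^{-2}|W|.
\end{equation}

The construction in this section is the crystallization of Stokolos, as used in \cite{dhs,hos,stokolos}. Call a compression \emph{gapless} if the range of each $\kappa_i$ has the form $\{0,\dots,N_i\}$. Fix such a $\kappa$, and for $1\le j\le N_i$ let $s_{i,j}$ be the least integer at which $\kappa_i$ equals $j$. Let $P=\kappa(A)\cap\Delta_k$, and for each $m\in P$ choose $a^m\in A$ with $\kappa(a^m)=m$. Take an integer $L$ larger than all the $s_{i,j}$ and $a_i^m$.

For $x\in[0,2^L)^n$, let $\xi_{i,j}(x)$ be the binary digit of $x_i$ of place value $2^{s_{i,j}-1}$. Within this cube define
$$E=\{\xi_{i,j}=0\text{ for all }i,j\},\qquad U_m=\{\xi_{i,j}=0\text{ whenever }j>m_i\}.$$
On a dyadic box of shape $a^m$, the digits with $j>m_i$ are constant, while those with $j\le m_i$ are independent and uniformly distributed. Hence $U_m$ is a union of such boxes, $E$ has density $2^{-k}$ in each of them, and $|U_m|=2^k|E|$. Consider the subset of $U_m$ on which $\xi_{i,m_i}=1$ for every $i$ with $m_i\ge1$. It has measure at least $2^{-n}|U_m|$, and these subsets are disjoint for different $m$. Therefore
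$$\Big|\bigcup_{m\in P}U_m\Big|\ge2^{k-n}\,\#P\,|E|.$$

Let $R'\subset U_m$ be a dyadic box of shape $a^m$. Up to a null set, it is covered by $2^n$ members of $\B$ contained in it, each of volume at least $2^{-n}|R'|$. In one of them $E$ has density at least $2^{-k-n}$. So \eqref{halo} applies with $W=\{M_\B\chi_E\ge2^{-k-n}\}$ and $\gamma=2^{-n}$, and we get
$$|\{M_\B\chi_E\ge2^{-k-n}\}|\ge c_n2^k\,\#P\,|E|.$$
Testing \eqref{weak} with $f=\chi_E$ and $\alpha=1/t$, where $2^{k+n}<t\le2^{k+n+1}$, we arrive at the following.

\begin{lem}\label{lower}
Suppose there is a $c>0$ such that, for every large $k$, some gapless compression satisfies $\#(\kappa(A)\cap\Delta_k)\ge ck^p$. If $M_\B$ is of weak type $\phi$, then $\liminf_{t\to\infty}\phi(t)/\phi_p(t)>0$.
\end{lem}

\section{Redistribution of Mass and Upper Estimates}

In this section we prove Theorem \ref{t3}. The plan is to spread out the mass of $f$, lowering its height while keeping its averages over a given family of boxes bounded below. The price is a factor $w$ in the total mass. By monotone convergence it suffices to treat bounded Borel functions $f\ge0$.

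We begin with a standard reduction, going back to C\'ordoba and Fefferman \cite{cf}. A finite family $\cR$ of dyadic boxes with shapes in $A$ is \emph{sparse} if there are disjoint sets $E_R\subset R$ with $|E_R|\ge|R|/2$. Write
$$\|\cR\|=\sum_{R\in\cR}|R|,\qquad\sigma=\sum_{R\in\cR}\chi_R.$$
If $\cR$ is sparse and $h\ge0$, then $\int\sigma h\le2\sum_R\int_{E_R}Mh\le C_n\|\cR\|^{1/3}\|h\|_{3/2}$. By duality,
\begin{equation}\label{cube}
\int\sigma^3\le C_n\|\cR\|.
\end{equation}
We also have
\begin{equation}\label{reduce}
|\{M_\B f>4^n\}|\le C_n\sup\{\|\cR\|:\cR\text{ sparse},\ \av fR\ge1\text{ for all }R\in\cR\}.
\end{equation}
Indeed, a box $R\in\B$ meets at most $2^n$ dyadic boxes of the corresponding shape, each of volume at most $2^n|R|$. If $\av fR>4^n$, one of them, $R'$, has $\av f{R'}\ge1$, and $R$ lies in the concentric triple of $R'$. By \eqref{halo} it suffices to estimate the union of finitely many such $R'$. Go through them in any order, and keep a box if at most half of it is covered by those already kept. The resulting family is sparse, and \eqref{halo} gives \eqref{reduce}.

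Put $F=1+f$. Let $E_{i,s}F(x)$ be the mean of $F$, in the $i$th variable only, over the dyadic interval of length $2^s$ containing $x_i$. For $t\in\Z$ define
$$u_i(x,t)=\inf_{s\le t}E_{i,s}F(x).$$
This is a truncated version of the minimal function of Cruz-Uribe and Neugebauer \cite{cn}. It is nonincreasing in $t$, and by Lebesgue's differentiation theorem
\begin{equation}\label{range}
1\le u_i(x,t)\le F(x)\quad\text{for almost every $x$ and all $i,t$.}
\end{equation}

The next lemma runs a stopping time argument on successive conditional densities, in the manner of the Knothe--Rosenblatt rearrangement. A different factorization into ratios of averages appears in \cite{scfz}.

\begin{lem}\label{stop}
Let $R$ be a dyadic box of shape $a$, let $\nu\le\min_ia_i$ be an integer, and let $\lambda>1$. There are a set $G_R\subset R$ and dyadic boxes $Q_R(x)\subset R$, depending measurably on $x\in R$, with the following properties.
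\begin{enumerate}
\item[(i)] $\int_{G_R}F\ge\frac34\int_RF$.
\item[(ii)] For every $y\in R$,
$$\int_RF(x)\frac{\chi_{Q_R(x)}(y)}{|Q_R(x)|}\,dx\le(8n\lambda)^n\av FR.$$
\item[(iii)] Let $x\in G_R$, and let $R'\ni x$ be a dyadic box of shape $a'$. If $a_i'\ge\nu$ and $u_i(x,a_i')<\lambda u_i(x,a_i)$ for all $i$, then $Q_R(x)\subset R'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=I_1\times\dots\times I_n$ and $\Lambda=4n\lambda$. Set $F_0=F$ and
$$F_i(x_{i+1},\dots,x_n)=\frac1{|I_i|}\int_{I_i}F_{i-1}(x_i,\dots,x_n)\,dx_i,$$
so that $F_n=\av FR$. For fixed $x_{i+1},\dots,x_n$, call a dyadic interval $J\subset I_i$ \emph{heavy} if $|J|\ge2^\nu$ and the mean of $F_{i-1}$ over $J$ exceeds $\Lambda F_i$. Partition $I_i$ into the maximal heavy intervals and the remaining dyadic intervals of length $2^\nu$. Since $I_i$ is not heavy, the mean of $F_{i-1}$ over each member of the partition is at most $2\Lambda F_i$. Let $J_i(x)$ be the member containing $x_i$, and put
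$$Q_R(x)=J_1(x)\times\dots\times J_n(x).$$
Note that $J_i(x)$ does not depend on $x_1,\dots,x_{i-1}$.

The integrand in (ii) is $F_0(x)\prod_i|J_i(x)|^{-1}\chi_{J_i(x)}(y_i)$. Only $F_0$ and the factor with $i=1$ depend on $x_1$. Their product integrates in $x_1$ to the mean of $F_0$ over the member of the partition containing $y_1$, which is at most $2\Lambda F_1$. Integrating in $x_2,\dots,x_n$ in the same way gives the bound $(2\Lambda)^nF_n$. This proves (ii).

Let $B_i$ be the set of $x\in R$ such that $J_i(x)$ is heavy and
$$u_i(x,\log_2|J_i(x)|)<\lambda u_i(x,a_i),$$
and let $G_R=R\setminus\bigcup_iB_i$. Suppose that in (iii) the $i$th side of $R'$ does not contain $J_i(x)$. Then $|J_i(x)|>2^{a_i'}\ge2^\nu$. Thus $J_i(x)$ is heavy, and $x\in B_i$ by the monotonicity of $u_i$. This contradiction proves (iii).

For (i), fix all variables except $x_i$, and let $J$ be a heavy member of the partition of $I_i$. If $x\in B_i$ and $x_i\in J$, then $x_i$ lies in a dyadic subinterval of $J$ over which the mean of $F$ is less than $\lambda E_{i,a_i}F$. This last quantity does not depend on $x_i\in I_i$. Summing over the maximal such subintervals, we get
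$$\int_JF\chi_{B_i}\,dx_i\le\lambda|J|\,E_{i,a_i}F.$$
The partition does not depend on $x_1,\dots,x_{i-1}$, so we may average this inequality over $I_1\times\dots\times I_{i-1}$. The right side becomes
$$\lambda|J|F_i\le\frac\lambda\Lambda\int_JF_{i-1}\,dx_i.$$
Summing over $J$ and integrating in the remaining variables gives $\int_{B_i}F\le\frac1{4n}\int_RF$, and (i) follows.
\end{proof}

\begin{lem}\label{spread}
Let $\cR$ be sparse, with $1\le\av fR\le2$ for all $R\in\cR$, and let $m\ge1$ be real. There is a function $g\ge0$ such that $\av gR\ge\frac12$ for all $R\in\cR$ and
$$g\le C_n2^{nm}\sigma,\qquad\int g\le\int f\,w\left(\frac{\log_2(1+f)}m\right).$$
\end{lem}

\begin{proof}
Write $a(R)$ for the shape of $R$. Apply Lemma \ref{stop} to each $R\in\cR$, with $\lambda=2^m$ and a common $\nu$. By \eqref{range}, for almost every $x$ the functions
$$\kappa_i^x(t)=\left\lfloor\frac1m\log_2\frac{F(x)}{u_i(x,t)}\right\rfloor$$
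form a compression $\kappa^x$ of order $\lfloor m^{-1}\log_2F(x)\rfloor$. For each minimal element of the set $\{\kappa^x(a(R)):R\in\cR,\ x\in G_R\}$, choose the first box, in a fixed enumeration of $\cR$, that has $x\in G_R$ and produces this element. Let $\mathcal C(x)$ be the family of chosen boxes. Minimal elements form an antichain, so $\#\mathcal C(x)\le w(m^{-1}\log_2F(x))$. Define
$$g(y)=\int f(x)\sum_{R\in\mathcal C(x)}\frac{\chi_{Q_R(x)}(y)}{|Q_R(x)|}\,dx.$$
The bound on $\int g$ follows from Fubini's theorem. The pointwise bound follows from Lemma \ref{stop}(ii), since $\av FR\le3$.

Now let $R'\in\cR$. For almost every $x\in G_{R'}$ there is an $R\in\mathcal C(x)$ with $\kappa^x(a(R))\le\kappa^x(a(R'))$. Then $u_i(x,a_i(R'))<2^mu_i(x,a_i(R))$ for all $i$, and so $Q_R(x)\subset R'$ by Lemma \ref{stop}(iii). Hence
$$\int_{R'}g\ge\int_{G_{R'}}f\ge\frac34\int_{R'}F-|R'|\ge\frac12|R'|,$$
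as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) Let $\cR$ and $g$ be as in Lemma \ref{spread}, with $m=1$. By \eqref{cube},
$$\tfrac12\|\cR\|\le\int g\sigma\le\Big(\int g\Big)^{1/2}\Big(\int g\sigma^2\Big)^{1/2}\le C_n\Big(\int g\Big)^{1/2}\|\cR\|^{1/2}.$$
Therefore
\begin{equation}\label{sparsebound}
\|\cR\|\le C_n\int f\,w(\log_2(1+f)).
\end{equation}
If we assume only that $\av fR\ge1$, we apply this to $2^{-j}f$ and the boxes with $2^j\le\av fR<2^{j+1}$, and sum over $j\ge0$. This at most doubles the constant in \eqref{sparsebound}. Now (a) follows from \eqref{reduce} by scaling.

(b) For real $N\ge1$, let $H(N)$ be the least constant such that $\|\cR\|\le H(N)\int f$ whenever $0\le f\le2^N-1$ and $\cR$ is sparse with $\av fR\ge1$ for all $R\in\cR$. The function $H$ is nondecreasing, and it is finite by \eqref{sparsebound}. We claim that there is a $K=K(n)\ge1$ such that
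\begin{equation}\label{rec}
H(N)\le16\,w(\ell)\,H(KN/\ell),\qquad1\le\ell\le N.
\end{equation}

Suppose first that $1\le\av fR\le2$ for all $R\in\cR$, and take $g$ from Lemma \ref{spread} with $m=N/\ell$. Then $\int g\le w(\ell)\int f$. Let $T=C_n'2^{nm}$. If $C_n'$ is large enough, \eqref{cube} gives
$$\sum_{R\in\cR}\int_Rg\chi_{\{\sigma>T\}}=\int_{\{\sigma>T\}}g\sigma\le\frac{C_n2^{nm}}T\int\sigma^3\le\frac18\|\cR\|.$$
So the boxes over which $g\chi_{\{\sigma>T\}}$ has mean greater than $\frac14$ contribute at most half of $\|\cR\|$. Over each of the other boxes, $\tilde g=4g\chi_{\{\sigma\le T\}}$ has mean at least $1$. Moreover $\tilde g\le4C_nC_n'2^{2nm}\le2^{Km}-1$ for a suitable $K$, because $m\ge1$. Hence
$$\|\cR\|\le2H(Km)\int\tilde g\le8\,w(\ell)H(Km)\int f.$$
Removing the restriction $\av fR\le2$ as in (a) gives \eqref{rec}.

By hypothesis there is an $\ell>K$ with $16w(\ell)<(\ell/K)^p$. Write $16w(\ell)=(\ell/K)^r$, where $0<r<p$. Iterating \eqref{rec} until the argument falls below $\ell$ shows that $H(N)\le H(\ell)N^r$ for all $N\ge1$.

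Finally, fix $q\in(r,p)$, and let $\cR$ be sparse with $\av fR\ge1$ for all $R\in\cR$. Write $f=\sum_{j\ge1}f_j$, where $f_1$ is the restriction of $f$ to $\{f\le4\}$, and $f_j$, for $j\ge2$, is its restriction to $\{2^{2^{j-1}}<f\le2^{2^j}\}$. Since $\sum_j1/(2j^2)<1$, each $R\in\cR$ has $\av{2j^2f_j}R\ge1$ for some $j$. Thus
$$\|\cR\|\le\sum_{j\ge1}H(2^{j+2})\int2j^2f_j\le C\sum_{j\ge1}j^22^{jr}\int f_j\le C\int\phi_q(f),$$
and \eqref{reduce} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}

It remains to relate completeness to the growth of $w$. The point is that an antichain of the largest possible order of magnitude must somewhere resemble a hyperplane with positive normal.

\begin{lem}\label{flat}
If $n\ge2$ and $\limsup_{N\to\infty}w(N)/N^{n-1}>0$, then $\B$ is complete.
\end{lem}

\begin{proof}
Along a sequence of integers $N\to\infty$ there are compressions $\kappa^N$ of order $N$ and antichains $P_N\subset\kappa^N(A)$ with $\#P_N\ge cN^{n-1}$. The projection $\pi_i$ that deletes the $i$th coordinate is injective on $P_N$. Hence a subsequence of the measures
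$$N^{1-n}\sum_{p\in P_N}\delta_{p/N}$$
converges weakly to a nonzero measure $\mu$ on $[0,1]^n$, whose image under each $\pi_i$ is dominated by Lebesgue measure on $\R^{n-1}$. Each point of the support $\Sigma$ of $\mu$ is a limit of points of $P_N/N$. Consequently,
\begin{equation}\label{nodom}
\text{no two points $x,y\in\Sigma$ satisfy $x_i<y_i$ for all $i$.}
\end{equation}

Write points of $\R^n$ as $v+t(1,\dots,1)$ with $v$ in the hyperplane $V=\{\sum v_i=0\}$. By \eqref{nodom}, any two points of $\Sigma$ satisfy $|t-t'|\le\|v-v'\|_\infty$. So $\Sigma$ lies in the graph $\Gamma$ of a Lipschitz function on $V$. By Rademacher's theorem, $\Gamma$ has a tangent plane, with unit normal $\nu$, almost everywhere with respect to surface measure $\mathcal H^{n-1}$. By the area formula, for compact $B\subset\Gamma$ and each $i$,
$$\mu(B)\le|\pi_i(B)|\le\int_B|\nu_i|\,d\mathcal H^{n-1}.$$
Thus $\mu$ is absolutely continuous with respect to surface measure and vanishes on $\{\nu_i=0\}$. We may therefore choose $z\in\Sigma$ at which the tangent plane exists, all $\nu_i$ are nonzero, and the projection of $z$ to $V$ is a density point of the projection of $\Sigma$. For every $y\perp\nu$ we then have
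\begin{equation}\label{tangent}
\operatorname{dist}(z+\rho y,\Sigma)=o(\rho)\qquad(\rho\to0^+).
\end{equation}
By \eqref{nodom} and \eqref{tangent}, no $y\perp\nu$ has all coordinates positive. So the $\nu_i$ have the same sign, and we take them positive.

Fix $k$. For $m\in\Delta_k$, the vector with coordinates $(m_i-k/n)/\nu_i$ is orthogonal to $\nu$. Choosing first $\rho$ small and then $N$ large, we obtain from \eqref{tangent} points $p^m\in P_N$ such that
$$|h_i(p_i^m)-m_i|<\frac12\quad\text{for all $i$ and $m\in\Delta_k$},\qquad h_i(t)=\frac{\nu_i}\rho\Big(\frac tN-z_i\Big)+\frac kn.$$
Each $h_i$ is increasing. Let $\kappa_i(t)$ be the element of $\{0,\dots,k\}$ nearest to $h_i(\kappa_i^N(t))$, taking the smaller one in case of a tie. Then $\kappa$ is a compression and $\Delta_k\subset\kappa(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose $\B$ is complete and $\Delta_k\subset\kappa(A)$. Since $n\ge2$, each $\kappa_i$ takes all the values $0,\dots,k$. Replacing $\kappa_i$ by $\min(\kappa_i,k)$ therefore makes $\kappa$ gapless. As $\#\Delta_k\ge c_nk^{n-1}$, Lemma \ref{lower} shows that the exponent $n-1$ is sharp.

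If $\B$ is not complete, then $w(N)=o(N^{n-1})$ by Lemma \ref{flat}, and Theorem \ref{t3}(b) applies with $p=n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $A=A'\times\Z$, so $w(N)$ is at most the largest size of the image of $A'$ under a compression of order $N$. In applying Lemma \ref{lower} we may always take $\kappa_3(t)=\min(k,\max(0,t))$.

If $A'$ is finite, then $w$ is bounded. We use Theorem \ref{t3}(a), and Lemma \ref{lower} with $\kappa_1=\kappa_2=0$. If $A'$ has compressions containing arbitrarily large square grids, then $\B$ is complete.

In the remaining case $A'$ is infinite and no compression of it contains $\{0,\dots,h-1\}^2$, for some $h$. Then no compression of $A'$, viewed as a zero-one matrix, contains the permutation pattern $\{(hi+j,hj+i):0\le i,j<h\}$. The Marcus--Tardos theorem \cite{mt} states that an $N\times N$ zero-one matrix avoiding a fixed permutation pattern has $O(N)$ ones. Hence $w(N)=O(N)$, and $M_\B$ is of weak type $\phi_1$. For sharpness, suppose that the first coordinate, say, takes infinitely many values on $A'$. Choose $\kappa_1$ of order $k$ mapping these values onto $\{0,\dots,k\}$, let $\kappa_2=0$, and apply Lemma \ref{lower} with $p=1$.
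\end{proof}

Proposition \ref{p1} is a special case. If $S$ is infinite, take $N_0<\dots<N_k$ in $S$ with gaps exceeding $k$. Then the points $(i,N_j-i)$, $0\le i,j\le k$, compress onto $\{0,\dots,k\}^2$. If $S$ is finite, then $A'$ lies on finitely many lines of slope $-1$, and its compressions of order $k$ have only $O(k)$ points.

\section{Proof of Theorem \ref{t2}}

Our examples have self-similar spectra. Let $b\ge2$, and let $D\subset\{0,\dots,b-1\}^3$ be a nonempty set of ``digits'', all with the same coordinate sum. Two distinct digits then differ in at least two coordinates. Put
$$K_J=\Big\{\sum_{j=0}^{J-1}b^j\delta^j:\ \delta^j\in D\Big\}.$$
We control antichains in compressions of $K_J$ by means of the inequality
\begin{equation}\label{bl}
\sum_{\delta\in D}\prod_{i=1}^3v_i(\delta_i)^\theta\le\prod_{i=1}^3\Big(\sum_{s=0}^{b-1}v_i(s)\Big)^\theta\qquad\text{for all }v_1,v_2,v_3\ge0.
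\end{equation}

\begin{lem}\label{fractal}
Suppose \eqref{bl} holds for some $\theta\in(\frac12,1)$. If $\kappa$ is a compression of order $N$, then every antichain in $\kappa(K_J)$ has at most $C(N+1)^{3\theta}$ elements, with $C$ independent of $J$, $N$, and $\kappa$.
\end{lem}

\begin{proof}
Consider all triples $(J,\kappa,P)$ in which $P\subset K_J$ is nonempty and $\kappa$ maps $P$ injectively onto an antichain. Let $m_i$ be the number of values of $\kappa_i(p_i)$, $p\in P$. Put
$$\psi(m)=m-\tfrac12\sqrt m,\qquad\Lambda(P)=\#P\,\prod_{i=1}^3\psi(m_i)^{-\theta}.$$
It suffices to show that $\Lambda$ is bounded. If it is not, then by passing to subsets we find a sequence of triples such that $\Lambda(P)\to\infty$ and $\Lambda(P')\le\Lambda(P)$ for all nonempty $P'\subset P$. All limits below are along this sequence. A point of an antichain in $\Z^3$ is determined by any two coordinates, so $\#P\le m_3\sqrt{m_1m_2}$ and $\Lambda(P)\le8m_3$. By symmetry, every $m_i$ tends to infinity.

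Let $C_0=3b+1$. Since $2\theta>1$, we may fix $\tau_0\in(0,1)$ and then $\eta\in(0,\frac12)$ so that
\begin{equation}\label{small}
(1-\tau)^\theta+C_0\tau^{2\theta}<1\quad(0<\tau\le\tau_0),\qquad(1-\tau_0)^\theta<1-\eta.
\end{equation}
A \emph{cell} is a cube $b^j(c+[0,1)^3)$ with $0\le j\le J$ and $c\in K_{J-j}$, where $K_0=\{0\}$. Let $Q$ be the smallest cell containing more than $(1-\eta)\#P$ points of $P$. Eventually $Q$ has side greater than $1$.

Divide the $i$th side of $Q$ into $b$ equal intervals labelled $0,\dots,b-1$, and give the rest of the $i$th axis the label $*$. Let $m_i(s)$ be the number of values of $\kappa_i(p_i)$ over those $p\in P$ for which $p_i$ has label $s$. The axis has been cut into $b+2$ intervals and $\kappa_i$ is monotone, so
\begin{equation}\label{almostadd}
m_i\le\sum_sm_i(s)\le m_i+b+1.
\end{equation}
Here and for the rest of this proof, sums over $s$ include $*$. Define
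$$v_i(s)=\frac{\psi(m_i(s))}{\psi(m_i)}\in[0,1],\qquad V_i=\sum_sv_i(s),\qquad\tau=\max_iv_i(*).$$
By the maximality of $\Lambda(P)$, the points with labels $(s_1,s_2,s_3)$ make up a fraction of $P$ that is at most $\prod_iv_i(s_i)^\theta$. The labels of a point in $Q$ form a digit of $D$. A point outside $Q$ has at least two labels equal to $*$, because distinct cells of equal size differ in at least two coordinates. Using \eqref{bl}, we get
\begin{equation}\label{inout}
\begin{split}
\frac{\#(P\cap Q)}{\#P}&\le\sum_{\delta\in D}\prod_iv_i(\delta_i)^\theta\le\prod_i(V_i-v_i(*))^\theta,\\
\frac{\#(P\setminus Q)}{\#P}&\le C_0\tau^{2\theta}.
\end{split}
\end{equation}

Pass to a subsequence along which $v_i\to\bar v_i$ and $\tau\to\bar\tau$. Then $m_i(s)/m_i\to\bar v_i(s)$, and each $\bar v_i$ is a probability vector by \eqref{almostadd}. The first line of \eqref{inout} gives $1-\eta\le(1-\bar\tau)^\theta$, so $\bar\tau<\tau_0$. Adding the two lines gives $1\le(1-\bar\tau)^\theta+C_0\bar\tau^{2\theta}$, so $\bar\tau=0$ by \eqref{small}. It follows that
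\begin{equation}\label{equality}
\sum_{\delta\in D}\prod_i\bar v_i(\delta_i)^\theta=1.
\end{equation}

We claim that no $\bar v_i$ is a point mass. Suppose, say, that $\bar v_3(s)=1$. The digits with $\delta_3=s$ have distinct first coordinates and distinct second coordinates, so by the Cauchy--Schwarz inequality
$$\sum_{\delta\in D,\ \delta_3=s}(\bar v_1(\delta_1)\bar v_2(\delta_2))^{1/2}\le1.$$
As $\theta>\frac12$, one term in \eqref{equality} must equal $1$ and the others must vanish. Then all but $o(\#P)$ points of $P$ lie in a single cell smaller than $Q$, contrary to the choice of $Q$.

By the claim, there is a $c>0$ such that eventually $\sum_s\sqrt{m_i(s)}\ge(1+c)\sqrt{m_i}$ for each $i$. By \eqref{almostadd}, eventually
$$\sum_s\psi(m_i(s))\le m_i+b+1-\tfrac12(1+c)\sqrt{m_i}<\psi(m_i).$$
Thus $V_i<1$ for each $i$. Also $\tau\le\tau_0$ eventually. Now \eqref{inout} and \eqref{small} give $1<(1-\tau)^\theta+C_0\tau^{2\theta}\le1$, a contradiction.
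\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\B_D$ consist of the boxes with side lengths $2^{a_1},2^{a_2},2^{a_3}$, where
$$a\in A=\bigcup_{J\ge1}\big(K_J-2b^J(1,1,1)\big).$$
This basis contains boxes of arbitrarily small diameter. Points from different blocks of the union are comparable, so any antichain in $\kappa(A)$ lies in the image of a single block. By Lemma \ref{fractal} and Theorem \ref{t3}(a), $M_{\B_D}$ is of weak type $\phi_{3\theta}$ whenever \eqref{bl} holds with $\frac12<\theta<1$.

For the lower estimate, put $d=\log_b\#D$. Given a large $k$, choose $J$ with $3b^J\le k<3b^{J+1}$. The points of $K_J$ have a common coordinate sum, which is at most $k$. Hence there is a $z\in\Z^3$ such that translation by $z$ takes the $J$th block into $\Delta_k$. The gapless compression $\kappa_i(t)=\min(k,\max(0,t+z_i))$ satisfies
$$\#(\kappa(A)\cap\Delta_k)\ge(\#D)^J\ge ck^d.$$
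So Lemma \ref{lower} applies to $\B_D$ with exponent $d$.

(a) Take $b=3$, and let $D$ consist of the six permutations of $(0,1,2)$, so that $d=\log_36$. Bristiel and Caputo \cite{bc} proved that a nonnegative $r\times r$ matrix $X$ with rows $X_1,\dots,X_r$ satisfies
$$\operatorname{perm}X\le\max\{1,\,r!\,r^{-r/q}\}\prod_{i=1}^r\|X_i\|_{\ell^q},\qquad q\ge1.$$
Take $r=3$, $1/q=\theta=d/3$, and the matrix with entries $v_i(s)^\theta$. The constant is then $1$, and the inequality is exactly \eqref{bl}. Since $\frac12<d/3<1$, the upper and lower estimates agree, and the sharp exponent of $\B_D$ is $\log_36$.

(b) Let $D$ consist of all triples of nonnegative integers with sum $b-1$. Then $d=\log_b(b(b+1)/2)$, which exceeds $p$ if $b$ is large, so $M_{\B_D}$ is not of weak type $\phi_p$. It remains to prove \eqref{bl} for some $\theta\in[\frac35,\frac23)$. By homogeneity we may assume that the $v_i$ are probability vectors. Write $S_\theta(v)$ for the left side of \eqref{bl}.

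Given $\delta\in D$, let $\tau=\max_i(1-v_i(\delta_i))$. Every other digit differs from $\delta$ in at least two coordinates, so for $\theta\ge\frac35$ and all sufficiently small $\tau$,
$$S_\theta(v)\le(1-\tau)^{3/5}+\#D\,\tau^{6/5}\le1.$$
Thus \eqref{bl} holds for all these $\theta$ on a fixed neighborhood of each triple $v$ concentrated at a digit. By compactness and continuity, it suffices to show that $S_{2/3}(v)<1$ for every other $v$.

Let $X_i$ be the support of $v_i$, and let $D'=D\cap(X_1\times X_2\times X_3)$. By H\"older's inequality,
$$S_{2/3}(v)\le\prod_{i<j}\Big(\sum_{\delta\in D'}v_i(\delta_i)v_j(\delta_j)\Big)^{1/3}\le1.$$
If $S_{2/3}(v)=1$, then every pair in $X_1\times X_2$ extends to an element of $D'$. Hence
$$\#X_3\ge\#(X_1+X_2)\ge\#X_1+\#X_2-1.$$
Adding this to its two cyclic versions gives $\sum_i\#X_i\le3$. So $v$ is concentrated at a digit, and the proof is complete.
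\end{proof}

\end{document}
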